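\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{tma}{Theorem}
\newtheorem{cor}[tma]{Corollary}
\newtheorem{lma}[tma]{Lemma}
\newtheorem{prop}[tma]{Proposition}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Hp}{\mathbb H}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\Sq}{\mathcal S}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Rea}{\operatorname{Re}}

\begin{document}

\title[Interpolation with a prescribed Lipschitz constant]{Interpolation by analytic selfmappings of the disc with a prescribed Lipschitz constant.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each $0<\eps<1$ we describe, up to finite unions, the sequences on which all data of hyperbolic Lipschitz constant $\eps$ can be interpolated by analytic selfmappings of the disc. They are those which generate a Carleson measure for a weighted Dirichlet space. In particular, the critical constant corresponding to the density exponent $\alpha$ is exactly $1-\alpha$.
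\end{abstract}

\maketitle

\section{Introduction.}

\noindent Denote by $\B$ the closed unit ball of the algebra $H^\infty$ of the unit disc $\D$. Let $\Lambda=\{z_n\}$ be a sequence of distinct points of $\D$. By the theorem of Nevanlinna and Pick, some $f\in\B$ takes prescribed values $w_n\in\D$ on $\Lambda$ exactly when all finite sections of the matrix
$$\left(\frac{1-w_j\overline w_k}{1-z_j\overline z_k}\right)_{j,k}$$
are positive semidefinite (see \cite{AM}). Put
$$\rho(z,w)=\left|\frac{z-w}{1-\overline wz}\right|,\qquad \beta(z,w)=\log\frac{1+\rho(z,w)}{1-\rho(z,w)}.$$
The sequence is \emph{separated} if $\inf_{j\ne k}\beta(z_j,z_k)>0$. Carleson's theorem \cite{Car,Gar} says that $H^\infty$ interpolates all bounded values on $\Lambda$ exactly when $\Lambda$ is separated and $\sup_z\sum_n(1-\rho(z,z_n)^2)<\infty$.

\medskip

\noindent Menal Ferrer, Monreal Gal\'an and Nicolau \cite{MMN} studied a problem lying between these two, suggested by Schwarz's Lemma. Let us call $\Lambda$ \emph{$\eps$-interpolating} if, whenever values $w_n\in\D$ satisfy
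\begin{equation}\label{comp}
\beta(w_j,w_k)\le\eps\beta(z_j,z_k)\quad\text{for all }j,k,
\end{equation}
there is $f\in\B$ with $f(z_n)=w_n$ for all $n$. They proved the following.

\begin{thmA}
$\Lambda$ is $\eps$-interpolating for some $\eps>0$ if and only if it is the union of two separated sequences and there are $M>0$ and $\alpha<1$ with
\begin{equation}\label{dens}
\#\{n:\beta(z,z_n)\le r\}\le Me^{\alpha r},\qquad z\in\D,\ r\ge0.
\end{equation}
\end{thmA}

\noindent Monreal Gal\'an and Papadimitrakis \cite{MP} extended Theorem A to differences of higher order. The same density condition occurs for Bloch functions \cite{BN} and for positive harmonic functions \cite{BlN}. In Theorem A and its extension $\eps$ is an unspecified small number. Our purpose is to treat each value of $\eps$ separately.

\medskip

\noindent For $0<\eps<1$ let $N_\eps(\Lambda)\in[1,\infty]$ be the norm on $\ell^2$ of the matrix $A$ with entries
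$$A_{jk}=\big(1-\rho(z_j,z_k)^2\big)^{(1-\eps)/2}=\Big(\cosh\frac{\beta(z_j,z_k)}2\Big)^{\eps-1}.$$
A set $X\subset\D$ will be called \emph{approximately $\eps$-interpolating, with error $R$}, if for every $\eps$-Lipschitz map $w:X\to\D$ there is an analytic $f:\D\to\D$ with $\beta(f(z),w(z))\le R$ on $X$. Lipschitz conditions always refer to $\beta$. For an arc $I$ of the unit circle $\T$, of normalized length $|I|$, write $Q(I)=\{r\xi:\xi\in I,\ 1-|I|\le r<1\}$. Our main result is the following.

\begin{tma}\label{main}
Let $0<\eps<1$. For a sequence $\Lambda=\{z_n\}$ of distinct points of $\D$ the following are equivalent:
\begin{itemize}
\item[$(a)$] $\Lambda$ is a finite union of $\eps$-interpolating sequences.
\item[$(b)$] $\Lambda$ is a finite union of separated sequences and is approximately $\eps$-interpolating with some finite error.
\item[$(c)$] $N_\eps(\Lambda)<\infty$.
\item[$(d)$] The measure $\mu=\sum(1-|z_n|^2)^{1-\eps}\delta_{z_n}$ is finite, and there is $C$ such that for every dyadic arc $I$
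$$\sum_{J\subseteq I,\ J\text{ dyadic}}\frac{\mu(Q(J))^2}{|J|^{1-\eps}}\le C\mu(Q(I)).$$
\end{itemize}
Moreover, with a constant $C(\eps)$ depending only on $\eps$,
\begin{equation}\label{twosided}
N_\eps(\Lambda)\le2\ \Longrightarrow\ \Lambda\text{ is $\eps$-interpolating}\ \Longrightarrow\ N_\eps(\Lambda)\le C(\eps),
\end{equation}
and the least number of sequences in $(a)$ lies between $N_\eps(\Lambda)/C(\eps)$ and $N_\eps(\Lambda)$.
\end{tma}

\noindent Condition $(d)$ is the tree condition of Arcozzi, Rochberg and Sawyer \cite{ARS}. They proved that it characterizes the Carleson measures of the weighted Dirichlet space $\mathcal D_{1-\eps}$ with reproducing kernel $(1-z\overline w)^{\eps-1}$. Hence, by \cite{Boe,ARS}, a separated sequence satisfies $(a)$ exactly when it is interpolating for $\mathcal D_{1-\eps}$.

Finite unions cannot be dropped from $(a)$, since three very close points satisfy $(c)$ and are not $\eps$-interpolating. We do not compute the best $\eps$ of an individual sequence, which depends on such finite configurations; \eqref{twosided} bounds it from both sides.

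\medskip

\noindent Theorem \ref{main} gives the sharp relation between the two constants in Theorem A. Let $\eps(\Lambda)$ be the supremum of the $\eps<1$ for which $\Lambda$ is $\eps$-interpolating. Let $\alpha(\Lambda)$ be the infimum of the $\alpha\ge0$ for which \eqref{dens} holds with some $M$.

\begin{cor}\label{threshold}
$(a)$ An $\eps$-interpolating sequence, $0<\eps<1$, satisfies \eqref{dens} with $\alpha=1-\eps$. Thus $\eps(\Lambda)\le1-\alpha(\Lambda)$.

$(b)$ If \eqref{dens} holds with $\alpha\ge0$ and $0<\eps<1-\alpha$, then $N_\eps(\Lambda)<\infty$. If in addition the points of $\Lambda$ are at mutual distance at least a certain $r_0(M,\alpha,\eps)$, then $\Lambda$ is $\eps$-interpolating.

$(c)$ If $\alpha(\Lambda)<1$ and $\Lambda_r$ is a maximal subsequence with mutual distances at least $r$, then $\lim_{r\to\infty}\eps(\Lambda_r)=1-\alpha(\Lambda)$.
\end{cor}

\noindent At $\eps=1-\alpha$ density alone does not decide the question; see Section \ref{examples}. Next, on a union of two separated sequences there is no need to split $\Lambda$ or to allow an error, provided that at large distances an additive constant is given up in \eqref{comp}.

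\begin{tma}\label{exact}
Let $0<\eps<1$ and let $\Lambda$ be the union of two separated sequences, with $N_\eps(\Lambda)<\infty$. There is $c\in(0,1]$ such that all values $w_n\in\D$ with
\begin{equation}\label{sinh}
\sinh\frac{\beta(w_j,w_k)}2\le c\,\sinh\frac{\eps\beta(z_j,z_k)}2\quad\text{for all }j,k
\end{equation}
are interpolated by a function of $\B$.
\end{tma}

\noindent By convexity, $c\eps$-Lipschitz values satisfy \eqref{sinh}. So Theorem A follows from Section \ref{two}, Corollary \ref{threshold} and Theorem \ref{exact}, whose proofs do not use it. Finally, the approximate problem can be solved for arbitrary sets, in the whole range allowed by Schwarz's Lemma.

\begin{tma}\label{sets}
Let $X\subset\D$ be nonempty, and let $\Lambda$ be a maximal subset of $X$ with mutual distances at least $1$.

$(a)$ For $0<\eps<1$, $X$ is approximately $\eps$-interpolating with some finite error if and only if $N_\eps(\Lambda)<\infty$.

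$(b)$ $X$ is approximately $1$-interpolating with some finite error if and only if it is contained in finitely many Stolz angles $\{z:|z-\xi|<M(1-|z|)\}$.
\end{tma}

\noindent Here is the plan of the proof. In \cite{MMN} the interpolating function is built by means of a $\bar\partial$-equation. We work instead with the Pick matrix, which after normalization is dominated entrywise by $A$. This leads quickly to the sufficiency.

The necessity is the hard part. In the upper half plane the Pick form is real linear in the values. We take values $h+iy^\eps$, where $h$ is a H\"older function chosen to make the Pick form close to a negative multiple of the quadratic form of $A$. The choice of $h$ imitates the usual duality argument for Hankel forms (see \cite{Pel}). However, $y^\eps$ already exhausts the Lipschitz constant and leaves no room for $h$. We make room by flattening $y^\eps$ by an amount $t$ near the points of $\Lambda$. This gives $N\le C/t+CtN^{3/2}$ for the norm $N$ in question, and a suitable $t$ bounds $N$.

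\medskip

\noindent Section \ref{nec} contains the necessity in Theorem \ref{main}, Section \ref{pick} three lemmas on matrices, and Section \ref{suf} the sufficiency and the remaining proofs. The letter $C$ denotes positive constants which may change from line to line.

\section{Necessity.}\label{nec}

\noindent We first note that the matrix norm controls the density.

\begin{lma}\label{count}
For $0<s<1$ and $z\in\D$ we have $\sum_n(1-\rho(z,z_n)^2)^{1-s}\le2N_s(\Lambda)$. In particular \eqref{dens} holds with $M=2N_s(\Lambda)$ and $\alpha=1-s$.
\end{lma}

\begin{proof}
Put $a_n=\cosh(\beta(z,z_n)/2)^{s-1}$. Since $\cosh(a+b)\le2\cosh a\cosh b$, the entries of the matrix defining $N_s$ are at least $a_ja_k/2$. Testing on finite sections of $(a_n)$ gives $\sum a_n^2\le2N_s(\Lambda)$. For the last assertion use $1-\rho^2\ge e^{-\beta}$.
\end{proof}

\subsection{Union of two separated sequences.}\label{two}
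This step is a quantitative form of an argument in \cite{MMN}. Let $\Lambda$ be $\eps$-interpolating, $0<\eps<1$, and let $a,b,c\in\Lambda$ be distinct. The values $w_n=\tanh(\frac\eps2\min\{\beta(z_n,a),\beta(z_n,c)\})$ satisfy \eqref{comp}. A function $f\in\B$ interpolating them vanishes at $a$ and $c$. By the concavity of $\tanh$,
$$\eps\min\{\rho(a,b),\rho(c,b)\}\le f(b)\le\rho(a,b)\rho(c,b).$$
So each $b\in\Lambda$ has at most one other point of $\Lambda$ at pseudohyperbolic distance less than $\eps$. Hence $\Lambda$ is the union of two separated sequences, and the number of its points in a hyperbolic disc of radius $1$ is bounded in terms of $\eps$.

\subsection{The Carleson condition.}
The necessity in Theorems \ref{main} and \ref{sets}$(a)$ will follow from the next result.

\begin{prop}\label{necessity}
Let $0<\eps<1$ and let $X$ be approximately $\eps$-interpolating with error $R$. Let $\Lambda\subseteq X$ have at most $m$ points in each hyperbolic disc of radius $1$, and assume that each point of $X$ is at distance at most $1$ from $\Lambda$. Then $N_\eps(\Lambda)\le C(\eps,m,R)$.
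\end{prop}

\noindent In the rest of this section constants depend only on $\eps$, $m$ and $R$. We move both the points and the values to the upper half plane $\Hp$. Write $z=x+iy$, $z'=x'+iy'$, $z_j=x_j+iy_j$, $\zeta=\xi+i\eta$ and
$$d(z,z')=|z-\overline{z'}|,\qquad d_{jk}=d(z_j,z_k),\qquad z\vee z'=x+i\,d(z,z').$$
The function $d$ is symmetric, satisfies the triangle inequality, and $d(z,z')\ge y+y'$. Recall that
$$\cosh\frac{\beta(z,z')}2=\frac{d(z,z')}{2\sqrt{yy'}},\qquad\sinh\frac{\beta(z,z')}2=\frac{|z-z'|}{2\sqrt{yy'}}.$$

\subsubsection{Some lemmas.}
Put $\tau=\frac14\min\{\eps,1-\eps\}$. Call $v:\Hp\to(0,\infty)$ \emph{admissible} if $\log v$ is $\eps$-Lipschitz and $\log v-s\log y$ is $\tau$-Lipschitz for some $s\in[\eps/2,\eps]$. For such a weight let
$$K(z,z')=\frac{v(z\vee z')}{d(z,z')},\qquad d\nu(\zeta)=\frac{v(\zeta)}{\eta}\,d\xi\,d\eta.$$
We have $\beta(z\vee z',z'\vee z)\le1$ and $\beta(z,z\vee z')=\log(d(z,z')/y)$. Therefore
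\begin{equation}\label{Kbound}
K(z,z')\le C\min\Big\{\frac{v(z)}y,\frac{v(z')}{y'}\Big\}
\end{equation}
and
\begin{equation}\label{vbound}
v(z\vee z')\le C\sqrt{v(z)v(z')}\,\Big(\cosh\frac{\beta(z,z')}2\Big)^\eps.
\end{equation}
Given numbers $c_j\ge0$, finitely many of them nonzero and not all zero, define
$$\E=\sum_{j,k}c_jc_kK(z_j,z_k),\qquad\Sq=\sum_jc_j^2\frac{v(z_j)}{y_j},$$
$$F(\zeta)=\sum_j\frac{c_j}{z_j-\overline\zeta},\qquad\Phi(\zeta)=\sum_j\frac{c_j}{d(z_j,\zeta)}.$$

\begin{lma}\label{integrals}
If $v$ is admissible, then
\begin{equation}\label{int1}
\int_\Hp\frac{d\nu(\zeta)}{d(z,\zeta)d(z',\zeta)}\le CK(z,z'),
\end{equation}
\begin{equation}\label{int2}
\E\le C\int_\Hp|F|^2d\nu,\qquad\sum_nv(z_n)y_n\Phi(z_n)^2\le C\E.
\end{equation}
\end{lma}

\begin{proof}
We prove \eqref{int1} together with
\begin{equation}\label{int3}
\int_\Hp\frac{(y+\eta)(y'+\eta)}{d(z,\zeta)^2d(z',\zeta)^2}\,d\nu(\zeta)\ge\frac{K(z,z')}C.
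\end{equation}
After a translation, a dilation and a multiplication of $v$ by a constant, we may assume $z\vee z'=i$ and $v(i)=1$. Then $x=0$, $|x'|\le1$ and $K(z,z')=1$. Integration over $|\zeta-i|<1/2$ gives \eqref{int3}.

For the upper bound, observe that
$$v(\zeta)\le\eta^se^{\tau\beta(\zeta,i)}\le\eta^{s-\tau}|\zeta+i|^{2\tau}.$$
Where $d(z,\zeta)\le d(z',\zeta)$ we have $d(z,\zeta)\ge|\zeta|$ and $d(z',\zeta)\ge\max\{1/2,|\zeta|\}$. In the remaining region the same holds with $z,z'$ interchanged and $|\zeta-x'|$ in place of $|\zeta|$. Using polar coordinates about $0$ and about $x'$, we bound the integral in \eqref{int1} by
$$C\int_0^\pi(\sin\phi)^{s-\tau-1}d\phi\int_0^\infty r^{s-\tau-1}(1+r)^{2\tau-1}dr.$$
This is at most $C$, because $s-\tau\ge\eps/4$ and $1-s-\tau\ge3(1-\eps)/4$.

Since $|\Ima F(\zeta)|=\sum c_j(y_j+\eta)/d(z_j,\zeta)^2$, the first part of \eqref{int2} follows from \eqref{int3}. On the disc of radius $1$ about $z_n$ the functions $v$, $\eta$, $\Phi$ are comparable to their values at $z_n$, and these discs overlap at most $m$ times. So the second sum in \eqref{int2} is at most $C\int\Phi^2d\nu$, and \eqref{int1} applies.
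\end{proof}

\noindent The next lemma is the only place where the interpolation property is used.

\begin{lma}\label{test}
Let $v$ be admissible and $0<\theta\le1$. Suppose that
\begin{equation}\label{slack}
\Big|\log\frac{v(z)}{v(z')}\Big|\le\eps\beta(z,z')-\theta\min\{\beta(z,z'),1\},\qquad z,z'\in X.
\end{equation}
Then $\E\le C\theta^{-1}\Sq$.
\end{lma}

\begin{proof}
The function $F$ has no zeros. Put
$$L(z,z')=\int_\Hp\frac{\overline{F(\zeta)}}{F(\zeta)}\,\frac{d\nu(\zeta)}{(z-\overline\zeta)(z'-\overline\zeta)},\qquad h(z)=-\Rea\big[(z-i)L(z,i)\big].$$
By \eqref{int1}, $|L|\le CK$. The definition and partial fractions give
\begin{equation}\label{Lsum}
\sum_{j,k}c_jc_kL(z_j,z_k)=\int_\Hp|F|^2d\nu,
\end{equation}
\begin{equation}\label{hdiff}
h(z)-h(z')=-\Rea\big[(z-z')L(z,z')\big].
\end{equation}

We claim that $w=\kappa h+iv$ is $\eps$-Lipschitz on $X$ when $\kappa=\sqrt\theta/C\le1$ with $C$ large. Let $z,z'\in X$ and $\beta=\beta(z,z')$. Since $|z-z'|/d(z,z')=\tanh(\beta/2)$, \eqref{hdiff} and \eqref{vbound} give
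$$\frac{|h(z)-h(z')|}{\sqrt{v(z)v(z')}}\le C\tanh\frac\beta2\,\Big(\cosh\frac\beta2\Big)^\eps\le C\sinh\frac{\eps\beta}2.$$
For $0\le a'\le a$ and $a>0$ we have $\sinh a'\le\min\{a'/a,e^{a'-a}\}\sinh a$. We apply this to \eqref{slack}, using the first bound if $\beta\le1$ and the second if $\beta>1$. It follows that
\begin{align*}
\sinh^2\frac{\beta(w(z),w(z'))}2&=\frac{\kappa^2(h(z)-h(z'))^2}{4v(z)v(z')}+\sinh^2\Big(\frac12\log\frac{v(z)}{v(z')}\Big)\\
&\le(C\kappa^2+e^{-\theta})\sinh^2\frac{\eps\beta}2.
\end{align*}
As $e^{-\theta}\le1-\theta/2$, the claim is proved.

By hypothesis there is an analytic $f:\Hp\to\Hp$ within distance $R$ of $w$ on $X$. In particular $|f(z_j)-\kappa h(z_j)|\le Cv(z_j)$. Pick's condition in the half plane gives
\begin{equation}\label{pickH}
\sum_{j,k}c_jc_k\frac{f(z_j)-\overline{f(z_k)}}{z_j-\overline z_k}\ge0.
\end{equation}
By \eqref{hdiff},
$$\Rea\frac{h(z_j)-h(z_k)}{z_j-\overline z_k}=-\Rea\Big[L(z_j,z_k)\frac{(z_j-z_k)(x_j-x_k)}{d_{jk}^2}\Big].$$
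Moreover
\begin{align*}
|(z_j-z_k)(x_j-x_k)-d_{jk}^2|&=|i(y_j-y_k)(x_j-x_k)-(y_j+y_k)^2|\\
&\le(y_j+y_k)d_{jk}.
\end{align*}
Using \eqref{Kbound} we obtain
$$\Rea\frac{f(z_j)-\overline{f(z_k)}}{z_j-\overline z_k}\le-\kappa\Rea L(z_j,z_k)+C\,\frac{v(z_j)+v(z_k)}{d_{jk}}.$$
Now \eqref{pickH}, \eqref{Lsum}, the Cauchy--Schwarz inequality and \eqref{int2} yield
$$\kappa\E\le C\kappa\int_\Hp|F|^2d\nu\le C\sum_jc_jv(z_j)\Phi(z_j)\le C\sqrt{\Sq\E}.$$
Thus $\E\le C\kappa^{-2}\Sq$.
\end{proof}

\subsubsection{Proof of Proposition \ref{necessity}.}
Let $\eps/2\le s<\eps$, and let $\E_s,\Sq_s$ be the forms corresponding to $v=y^s$:
$$\E_s=\sum_{j,k}c_jc_kd_{jk}^{s-1},\qquad\Sq_s=\sum_jc_j^2y_j^{s-1}.$$
The best constant $N$ in $\E_s\le N\Sq_s$ is the norm of the matrix with entries $(\sqrt{y_jy_k}/d_{jk})^{1-s}$. So $N=2^{s-1}N_s(\Lambda)\ge1/2$. Lemma \ref{test} with $\theta=\eps-s$ gives $N\le C/(\eps-s)$, and in particular $N$ is finite. The case $s=\eps/2$ and Lemma \ref{count} provide a constant $C_0\ge1$ with
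\begin{equation}\label{C0}
\sum_n\frac{yy_n}{d(z,z_n)^2}\le C_0,\qquad z\in\Hp.
\end{equation}
We shall bound $N$ independently of $s$. Letting $s\to\eps$ in each finite section of the matrix will then finish the proof.

\medskip

\noindent\emph{A flattened weight.} Put
$$\phi_n(z)=\frac{y_n^2}{d(z,z_n)^2},\qquad g(z)=\sum_n(\phi_n(z)-\phi_n(i)).$$
Since $y|\nabla\phi_n|\le2yy_n/d(z,z_n)^2$, the series and its derivatives converge locally uniformly, and $g$ is $2C_0$-Lipschitz. Let
$$p=-y\partial_yg=\sum_n\frac{2y(y+y_n)y_n^2}{d(z,z_n)^4},\qquad q=y\partial_xg=-\sum_n\frac{2y(x-x_n)y_n^2}{d(z,z_n)^4}.$$
Then $0\le p\le2C_0$. By Cauchy--Schwarz and \eqref{C0},
$$q^2\le p\sum_n\frac{2y(x-x_n)^2y_n^2}{(y+y_n)d(z,z_n)^4}\le2C_0p.$$
For $0<t\le t_0=\tau/(4C_0)$ let $v=y^se^{tg}$. Since $4C_0t\le s$,
$$y^2|\nabla\log v|^2=(s-tp)^2+t^2q^2\le s^2-2stp+4C_0t^2p\le(s-tp/2)^2,$$
and $s-tp/2>0$. So $v$ is admissible. There is an absolute constant $p_0\in(0,1]$ such that $p\ge p_0$ at all points within distance $2$ of $\Lambda$, hence at all points within distance $1$ of $X$. Integrating along geodesics we get \eqref{slack} with $\theta=p_0t/2$.

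Apply Lemma \ref{test} to this weight and the coefficients $c_je^{-tg(z_j)/2}$. It gives
$$\sum_{j,k}c_jc_kd_{jk}^{s-1}\exp\Big(t\,g(z_j\vee z_k)-\frac t2g(z_j)-\frac t2g(z_k)\Big)\le\frac Ct\,\Sq_s.$$
From $e^u\ge1+u$ and the symmetry of $c_jc_kd_{jk}^{s-1}$ we deduce
\begin{equation}\label{W}
\E_s\le\frac Ct\,\Sq_s+tW,\qquad W=\sum_{j,k}c_jc_kd_{jk}^{s-1}\big(g(z_j)-g(z_j\vee z_k)\big).
\end{equation}

\medskip

\noindent\emph{The error term.} Fix $j,k$ and write $z^*=z_j\vee z_k$, whose imaginary part is $y^*=d_{jk}$. If $d_{nj}>y^*$, then
$$\phi_n(z_j)-\phi_n(z^*)\le\frac{y_n^2\,y^*(y^*+2y_n)}{d_{nj}^2\,d(z^*,z_n)^2}\le\frac{3y^*y_n}{d(z^*,z_n)^2}.$$
By \eqref{C0} these terms add up to at most $3C_0$. If $d_{nj}\le y^*$, then $d_{nk}\le2d_{jk}$, and so
$$d_{jk}^{s-1}\big(\phi_n(z_j)-\phi_n(z^*)\big)\le2d_{nk}^{s-1}\frac{y_n}{d_{nj}}.$$
Therefore, with $U_n=\sum_kc_kd_{nk}^{s-1}$,
$$W\le3C_0\E_s+2\sum_ny_n\Phi(z_n)U_n.$$
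By \eqref{int2} for the weight $y^s$, we have $\sum y_n^{1+s}\Phi(z_n)^2\le C\E_s\le CN\Sq_s$. Since $N$ is the norm of the matrix above, $\sum y_n^{1-s}U_n^2\le N^2\Sq_s$. Cauchy--Schwarz and $N\ge1/2$ give $W\le C_1N^{3/2}\Sq_s$.

Inserting this in \eqref{W} and taking the supremum over $(c_j)$, we find
$$N\le\frac Ct+C_1tN^{3/2},\qquad0<t\le t_0.$$
Choose $t=\gamma N^{-1/2}$ with $\gamma=\frac12\min\{t_0,1/C_1\}$. Then $N/2\le C\gamma^{-1}N^{1/2}$. As $N$ is finite, it is bounded independently of $s$. \qed

\section{Pick matrices.}\label{pick}

\noindent We need the tangential form of Pick's theorem; see \cite[Chapter 8]{AM}.

\begin{thmB}
Let $z_1,\dots,z_n\in\D$ be distinct, let $a_1,\dots,a_n\in\mathbb C^l$ be row vectors and let $w_1,\dots,w_n\in\mathbb C$. If the matrix with entries $(a_ja_k^*-w_j\overline w_k)/(1-z_j\overline z_k)$ is positive semidefinite, there is an analytic column function $F:\D\to\mathbb C^l$, of euclidean norm at most $1$, with $a_jF(z_j)=w_j$ for all $j$.
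\end{thmB}

\begin{lma}\label{relaxed}
Assume $N_\eps(\Lambda)<\infty$ and put $K=\max\{N_\eps(\Lambda)-2,0\}$. If the values $w_n$ satisfy \eqref{comp}, there is an analytic $f:\D\to\D$ with $\sinh^2(\beta(f(z_n),w_n)/2)\le K$ for all $n$.
\end{lma}

\begin{proof}
By normal families we may assume that $\Lambda=\{z_1,\dots,z_n\}$ is finite. Let
$$P_{jk}=\frac{1-w_j\overline w_k}{1-z_j\overline z_k}\left(\frac{(1-|z_j|^2)(1-|z_k|^2)}{(1-|w_j|^2)(1-|w_k|^2)}\right)^{1/2}.$$
Then $P_{jj}=A_{jj}=1$. Since $\cosh\eps t\le(\cosh t)^\eps$,
$$|P_{jk}|=\frac{\cosh(\beta(w_j,w_k)/2)}{\cosh(\beta(z_j,z_k)/2)}\le A_{jk}.$$
Hence $\langle Pc,c\rangle\ge2\|c\|^2-\sum A_{jk}|c_j||c_k|\ge-K\|c\|^2$, that is, $P+KI\ge0$.

Let $e_1,\dots,e_n$ be the standard basis of $\mathbb C^n$ and take the rows $a_j=(1,\sqrt{K(1-|w_j|^2)}\,e_j)$. The matrix in Theorem B is then congruent to $P+KI$. We obtain $F=(f,f_1,\dots,f_n)^t$ with
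$$|w_j-f(z_j)|^2=K(1-|w_j|^2)|f_j(z_j)|^2\le K(1-|w_j|^2)(1-|f(z_j)|^2).$$
This forces $|f(z_j)|<1$ and is the required estimate.
\end{proof}

\noindent The next lemma is an instance of the paving of nonnegative matrices due to Berman, Halpern, Kaftal and Weiss \cite{BHKW}. We include the short proof.

\begin{lma}\label{paving}
If $N=N_\eps(\Lambda)<\infty$, then $\Lambda$ can be split into at most $N$ sequences $\Lambda_l$ with $N_\eps(\Lambda_l)\le2$.
\end{lma}

\begin{proof}
Let $r$ be the integer part of $N$. By a diagonal argument it suffices to split each finite part of $\Lambda$ into $r$ classes. The Perron--Frobenius theorem gives $p_j>0$ with $\sum_{k\ne j}A_{jk}p_k\le(N-1)p_j$. Choose a partition minimizing the sum of $A_{jk}p_jp_k$ over the pairs $j\ne k$ lying in a common class. Moving $j$ to another class does not decrease this sum. So the sum of $A_{jk}p_k$ over the $k\ne j$ in the class of $j$ is at most $(N-1)p_j/r\le p_j$. Schur's test finishes the proof.
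\end{proof}

\noindent The last lemma is known; compare \cite{Boe,ARS}.

\begin{lma}\label{gram}
Let $\mu$ be as in Theorem \ref{main}, and let $\|\mu\|$ be the best constant in $\int|f|^2d\mu\le C\|f\|^2_{\mathcal D_{1-\eps}}$. Then $\sin(\pi\eps/2)N_\eps(\Lambda)\le\|\mu\|\le N_\eps(\Lambda)$.
\end{lma}

\begin{proof}
The number $\|\mu\|$ is the norm of the Gram matrix $G$ of the normalized reproducing kernels at the points of $\Lambda$. We have $|G_{jk}|=A_{jk}$ and $|\arg G_{jk}|\le(1-\eps)\pi/2$. So $\Rea G_{jk}\ge\sin(\pi\eps/2)A_{jk}$, and it suffices to test on nonnegative vectors.
\end{proof}

\section{Sufficiency.}\label{suf}

\subsection{Proof of Theorems \ref{main} and \ref{sets}$(a)$.}
The first implication in \eqref{twosided} is Lemma \ref{relaxed} with $K=0$. The second follows from Section \ref{two} and Proposition \ref{necessity} with $X=\Lambda$ and $R=0$.

Since $\|\mu\|$ is subadditive, Lemma \ref{gram} shows that a union of $r$ $\eps$-interpolating sequences has $N_\eps\le C(\eps)r$. Conversely, if $N_\eps(\Lambda)<\infty$, Lemma \ref{paving} splits $\Lambda$ into at most $N_\eps(\Lambda)$ such sequences. This proves that $(a)$ and $(c)$ are equivalent, with the stated bounds.

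Proposition \ref{necessity} shows that $(b)$ implies $(c)$. If $(c)$ holds, $\Lambda$ has a bounded number of points in discs of radius $1$ by Lemma \ref{count}, so it is a finite union of separated sequences. Lemma \ref{relaxed} then gives $(b)$. The equivalence of $(c)$ and $(d)$ is Lemma \ref{gram} together with the theorem of \cite{ARS} quoted in the Introduction.

In Theorem \ref{sets}$(a)$ the necessity is again Proposition \ref{necessity}. For the sufficiency apply Lemma \ref{relaxed} on $\Lambda$. By Schwarz's Lemma the error on $X$ exceeds the error on $\Lambda$ by at most $2$. \qed

\subsection{Density condition.}
We prove Corollary \ref{threshold}. Part $(a)$ follows from \eqref{twosided} and Lemma \ref{count}.

For $(b)$ we work in $\Hp$. Put $a=1-\eps$ and fix $\gamma\in(\alpha,a)$. The points with $d_{jk}\le L$ and $e^{-l-1}L<y_k\le e^{-l}L$ lie within distance $l+2$ of $x_j+iL$. Summing over $l\ge0$, \eqref{dens} gives $\sum_{k:\,d_{jk}\le L}y_k^\gamma\le CML^\gamma$. Summing next over $L=2y_j,4y_j,\dots$, we get
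$$\sum_ky_k^\gamma d_{jk}^{-a}\le CMy_j^{\gamma-a}.$$
Since $A_{jk}=2^a(y_jy_k)^{a/2}d_{jk}^{-a}$, Schur's test with $p_k=y_k^{\gamma-a/2}$ yields $N_\eps(\Lambda)\le C(\alpha,\eps)M$. Now fix $s\in(\eps,1-\alpha)$. If the mutual distances are at least $r_0$, then
$$N_\eps(\Lambda)\le1+\cosh(r_0/2)^{\eps-s}N_s(\Lambda).$$
This is at most $2$ for $r_0$ large in terms of $M,\alpha,\eps$, and \eqref{twosided} applies.

Finally, each point of $\Lambda$ is within distance $r$ of $\Lambda_r$, and discs of radius $r$ contain boundedly many points of $\Lambda$. So $\alpha(\Lambda_r)=\alpha(\Lambda)$, and $(c)$ follows from $(a)$ and $(b)$. \qed

\subsection{Union of two separated sequences.}
We prove Theorem \ref{exact}. Constants may now depend on $\Lambda$ and $\eps$. Choose $r\le1/4$ such that both sequences have pseudohyperbolic separation at least $2r$. Then $\Lambda$ splits into clusters $\{a_n\}$ or $\{a_n,a_n'\}$, where $\rho(a_n,a_n')<r$ and $\rho\ge r$ between different clusters. Let $k_a(z)=(1-\overline az)^{-1}$ and $b_a(z)=(z-a)k_a(z)$. Let $\K_n\subset H^2$ be the span of the kernels $k_a$ with $a$ in the $n$-th cluster, and put $\beta_{nl}=\beta(a_n,a_l)$. For finitely many $g_n\in\K_n$ we claim that
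\begin{equation}\label{riesz}
\sum\|g_n\|^2\le C\Big\|\sum g_n\Big\|^2,\qquad|\langle g_l,g_n\rangle|\le\frac{C\|g_l\|\|g_n\|}{\cosh(\beta_{nl}/2)}.
\end{equation}

The first estimate is a case of Vasyunin's theorem on clusters (see \cite{Nik}), and can be seen as follows. By Lemma \ref{count} and Carleson's theorem, $\{a_n\}$ and $\{a_n'\}$ are interpolating for $H^\infty$, and the Blaschke product $B$ with zeros $\{a_n\}$ satisfies $|B(a_n')|\ge\rho(a_n,a_n')/C$. Given signs $\sigma_n=\pm1$, choose $f_1$ with $f_1(a_n)=\sigma_n$, and then $f_2$ with $f_2(a_n')=(\sigma_n-f_1(a_n'))/B(a_n')$, both bounded by $C$. The function $f_1+Bf_2$ equals $\sigma_n$ on the $n$-th cluster. The adjoint of multiplication by this function sends $\sum g_n$ to $\sum\sigma_ng_n$. Averaging over the signs gives the estimate.

For the second estimate we may assume $a_n=0$, by M\"obius invariance. The space $\K_l$ has the orthonormal basis $k_{a_l}/\|k_{a_l}\|$, $b_{a_l}k_{a_l'}/\|k_{a_l'}\|$, with the second vector omitted for a single point. Hence on $|z|\le1/2$
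$$|g_l(z)|\le C\|g_l\|\sqrt{1-|a_l|^2}=\frac{C\|g_l\|}{\cosh(\beta_{nl}/2)}.$$
Also $g_n=\lambda_0+\lambda_1zk_{a_n'}$ with $|\lambda_0|,|\lambda_1|\le\|g_n\|$, so that
$$\langle g_l,g_n\rangle=\overline\lambda_0\,g_l(0)+\overline\lambda_1\frac{g_l(a_n')-g_l(0)}{a_n'}.$$
Since $|a_n'|\le1/4$, Cauchy's estimates complete the proof of \eqref{riesz}.

\medskip

Move the values to $\Hp$, and define $T$ on the span of the kernels by $Tk_{z_j}=\overline w_jk_{z_j}$. By Pick's theorem for maps from $\D$ to $\Hp$, we must show that $\Ima\langle g,Tg\rangle\ge0$ on this span. Let $u_n,u_n'$ be the values at $a_n,a_n'$, and let $v_n=\Ima u_n$. Put
$$\varphi_n=\frac{u_n'-u_n}{v_n}\,\frac{b_{a_n}}{b_{a_n}(a_n')},$$
or $\varphi_n=0$ for a single point. By \eqref{sinh}, $\|\varphi_n\|_\infty\le Cc$. On $\K_n$ we have $T=\overline u_n+v_nS_n$, where $S_n:\K_n\to\K_n$ is the adjoint of multiplication by $\varphi_n$. For $g=\sum v_n^{-1/2}g_n$,
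$$\Ima\langle g,Tg\rangle=\sum_{n,l}\frac{u_n-\overline u_l}{2i\sqrt{v_nv_l}}\langle g_l,g_n\rangle+\Ima\sum_{n,l}\sqrt{\frac{v_n}{v_l}}\,\langle g_l,S_ng_n\rangle.$$
Since $(\sqrt{v_n}-\sqrt{v_l})^2\le|v_n-v_l|$, condition \eqref{sinh} gives
$$\Big|\frac{u_n-\overline u_l}{2i\sqrt{v_nv_l}}-1\Big|\le\frac{|u_n-u_l|}{2\sqrt{v_nv_l}}\le c\Big(\cosh\frac{\beta_{nl}}2\Big)^\eps.$$
It also gives $\sqrt{v_n/v_l}\le e^{\eps\beta_{nl}/2}\le2\cosh(\beta_{nl}/2)^\eps$. By \eqref{riesz},
$$\Ima\langle g,Tg\rangle\ge\Big(\frac1C-CcN_\eps(\Lambda)\Big)\sum\|g_n\|^2,$$
which is nonnegative if $c$ is small. \qed

\subsection{The constant $\eps=1$.}
The proof of Theorem \ref{sets}$(b)$ starts with a single geodesic. The following lemma is close to the estimates for Weyl coefficients of canonical systems in \cite{LPW,Rei}, from which its idea is taken.

\begin{lma}\label{ray}
If $w:[0,\infty)\to\Hp$ is $1$-Lipschitz, there is an analytic $f:\Hp\to\Hp$ with $\cosh\beta(f(ie^{-t}),w(t))\le20$ for all $t\ge0$.
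\end{lma}

\begin{proof}
For $u\in\Hp$ let
$$q(u)=\frac1{\Ima u}\begin{pmatrix}1&-\Rea u\\-\Rea u&|u|^2\end{pmatrix},\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
The matrix $q(u)$ is positive with determinant $1$, and $q(u')^{-1}q(u)$ has trace $2\cosh\beta(u,u')$. So $q(u)\le e^{\beta(u,u')}q(u')$, and $M(t)=e^tq(w(t))$ is nondecreasing. Extend it by $M(t)=(1+t)M(0)$ on $[-1,0]$, and put $H=M'\ge0$.

For $z=x+iy\in\Hp$ and $T>0$ solve $Y'=zJHY$ on $[-1,T]$ with $Y(T)=(i,1)^t$. Then $\Ima(Y_1\overline Y_2)'=-yY^*HY$, so
$$\Omega:=\Ima(Y_1\overline Y_2)(-1)=1+y\int_{-1}^TY^*HY.$$
Thus $f_T(z)=Y_1(-1)/Y_2(-1)$ is an analytic selfmapping of $\Hp$.

Fix $0\le t\le T$ and take $z=ie^{-t}/10$. Put $B=q(w(t))^{1/2}$, $Z=BY$ and $\widetilde H=B^{-1}HB^{-1}$. Then $Z'=zJ\widetilde HZ$ and $\int_{-1}^t\widetilde H=e^tI$, whence $\int_{-1}^t\|\widetilde H\|\le2e^t$. With $Z_0=Z(-1)$, Gronwall's inequality gives $|Z-Z_0|\le(e^{1/5}-1)|Z_0|\le|Z_0|/4$ on $[-1,t]$. Therefore
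$$\Omega\ge y\int_{-1}^tZ^*\widetilde HZ\ge ye^t\Big(1-\frac{\sqrt2}4\Big)^2|Z_0|^2\ge\frac{|Z_0|^2}{40}.$$
A direct computation shows that $|Z_0|^2=2\Omega\cosh\beta(f_T(z),w(t))$. So we may take for $f$ a limit of the functions $f_T(z/10)$ as $T\to\infty$.
\end{proof}

\noindent Suppose that $X$ lies in Stolz angles with distinct vertices $\xi_1,\dots,\xi_k$, and let $w:X\to\D$ be $1$-Lipschitz. By a theorem of Valentine \cite{Val}, $w$ extends to a $1$-Lipschitz selfmapping of $\D$. We may assume $w(0)=0$. Lemma \ref{ray} gives analytic $f_l:\D\to\D$ with $\beta(f_l,w)\le C$ on the radius $[0,\xi_l)$. In particular $1-|f_l(z)|\ge(1-|z|)/C$.

Let $p_l(z)=\prod_{j\ne l}(z-\xi_j)$. By the Fej\'er--Riesz theorem, $\sum|p_l|^2=|O|^2$ on $\T$ for a polynomial $O$ without zeros in $\overline\D$. Suitable unimodular multiples $\lambda_l$ of $(p_l/O)^2$ satisfy $\lambda_l(\xi_l)=1$, and $\sum|\lambda_l|\le1$ in $\D$. Put $f=\sum\lambda_lf_l$. At $z=r\xi_l$ we have
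$$|f-f_l|\le2|1-\lambda_l|\le C(1-r),\qquad1-|f|\ge|\lambda_l|(1-|f_l|).$$
So $\beta(f,f_l)\le C$ on the part $r\ge r_0$ of the radius, where $r_0<1$ is such that $|\lambda_l|\ge1/2$ there. Every point of $X$ is at bounded distance from one of these segments. Hence $\beta(f,w)\le C$ on $X$, with $C$ depending only on $X$.

\medskip

Conversely, suppose that an analytic $f:\D\to\D$ is at bounded distance from the isometry $w(z)=\overline z$ on $X$. Then $|1-zf(z)|\le C(1-|z|)$ on $X$. Let $\sigma$ be the probability measure whose Poisson integral is $(1-|zf|^2)/|1-zf|^2$. For some $\delta>0$,
\begin{equation}\label{atoms}
\int_\T\frac{(1-|z|)^2}{|\zeta-z|^2}\,d\sigma(\zeta)\ge\delta,\qquad z\in X.
\end{equation}
Let $\Xi\subset\T$ be a nonempty finite set containing the atoms of $\sigma$ of mass at least $\delta/2$. Suppose that $X$ is not covered by Stolz angles with vertices in $\Xi$. Then there are points $z_n\in X$, converging to some $\xi\in\T$, with $(1-|z_n|)/|\zeta-z_n|\to0$ for all $\zeta\in\Xi$. By dominated convergence, the upper limit of the integrals in \eqref{atoms} at these points is $0$ if $\xi\in\Xi$, and at most $\sigma(\{\xi\})<\delta/2$ otherwise. This contradiction proves Theorem \ref{sets}$(b)$. \qed

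\subsection{Remark.}\label{examples}
Both behaviours occur at the critical constant. Let $0<\alpha<1$, $\eps=1-\alpha$ and $\lambda=2^{-1/\alpha}$. Given $\eta_k\in(0,1]$, consider the blocks
$$\Lambda_k=\Big\{T_k+\sum_{l=0}^{k-1}e_l\lambda^l+i\eta_k\lambda^k:\ e_l\in\{0,1\}\Big\}\subset\Hp,\qquad k\ge1.$$
Take the real numbers $T_k$ so far apart that $\Lambda_k$ is at distance at least $2k/\alpha$ from the earlier blocks, and that the entries of $A$ joining different blocks add up to less than $1/2$. Let $\Lambda=\bigcup\Lambda_k$.

For a point of $\Lambda_k$ there are $2^{k-l-1}$ others whose digits first differ from its own at place $l$. Their euclidean distance from it is comparable to $\lambda^l$, and the corresponding entries of $A$ are comparable to $\eta_k^\alpha2^{l-k}$. So inside $\Lambda_k$ the row sums of $A-I$ are comparable to $k\eta_k^\alpha$.

If $\eta_k=1$, then $N_\eps(\Lambda)=\infty$. Yet $\Lambda$ is separated and satisfies \eqref{dens} with exponent $\alpha$. Indeed, a disc of radius $r$ contains at most $Ce^{\alpha r}$ points of any one block, and if it meets several blocks, their indices are at most $\alpha r$. By Theorem \ref{main}, $\Lambda$ is not even a finite union of $(1-\alpha)$-interpolating sequences.

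If $\eta_k^\alpha=c/k$ with $c$ small, then $N_\eps(\Lambda)\le2$, so $\Lambda$ is $(1-\alpha)$-interpolating. The $2^k$ points of $\Lambda_k$ lie in a disc of radius $(k/\alpha)\log2+O(\log k)$. Hence $\alpha(\Lambda)=\alpha$, and the bound $\eps(\Lambda)\le1-\alpha(\Lambda)$ is attained.

\end{document}
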